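\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Inscribing a symmetric octahedron into polyhedra and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\Z_3$-symmetric octahedron can be inscribed, up to similarity, into every simple polyhedral sphere in $\R^3$, convex or not. If its lateral edges are not shorter than its base edges, then it can be inscribed into the boundary of every convex body. For sufficiently flat octahedra the latter statement fails, already for convex polytopes with two non-simple vertices.
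\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Schnirelmann~\cite{shn}, a smooth Jordan curve in the plane always passes through the four vertices of a square; see~\cite{kw,matschke} for the history of this subject. Its three-dimensional counterpart is due to Makeev~\cite{makeev2001,makeev2003}. Karasev~\cite{kar-cross,kar-fans} gave another proof and extended it to all odd prime power dimensions.

\begin{thm}[Makeev]
\label{thm:smooth}
Every $\Z_3$-symmetric octahedron can be inscribed into every smoothly embedded $2$-sphere in $\R^3$.
\end{thm}

\begin{rem}
As in~\cite{kar-cross}, a \emph{$\Z_3$-symmetric octahedron} $C$ is the convex hull of $\pm e_1,\pm e_2,\pm e_3$, where the unit vectors $e_j$ form a basis and are cyclically permuted by a rotation $g$. Its shape is determined by the number
\[
c=\ip{e_1}{e_2}=\ip{e_2}{e_3}=\ip{e_3}{e_1}\in(-1/2,1).
\]
Thus $C$ is a triangular antiprism with base edges $\sqrt{2-2c}$ and lateral edges $\sqrt{2+2c}$. It is regular for $c=0$, and it flattens to a regular hexagon as $c\to-1/2$.

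A \emph{copy} of $C$ has vertices $x\pm r\rho e_j$, where $x\in\R^3$, $\rho\in SO(3)$, and $r>0$. We say that $C$ can be \emph{inscribed} into a surface if the surface contains all six vertices of some copy.
\end{rem}

Schnirelmann's theorem holds for all simple polygons as well (see~\cite{pak}). In space it is harder to get rid of smoothness, because the octahedra inscribed into approximating surfaces may collapse to a singular point. For the regular octahedron, Karasev~\cite{kar-cross} excluded the collapse in convex bodies without sharp corners (his \emph{non-angular} bodies). Akopyan and Karasev~\cite{ak} then proved that the regular octahedron can be inscribed into the surface of every simple convex polytope, and of some non-simple ones. They explicitly left open the case of other $\Z_3$-symmetric octahedra.

Our first theorem settles that case and also removes convexity. By a \emph{simple polyhedron} we mean a compact region of $\R^3$ bounded by a closed embedded polyhedral surface with exactly three edges at each vertex. Adjacent faces are assumed not to be coplanar; the faces need not be convex.

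\begin{thm}
\label{thm:simple}
Let $P\subset\R^3$ be a simple polyhedron whose boundary is a sphere or, more generally, has Euler characteristic not divisible by $3$. Then every $\Z_3$-symmetric octahedron can be inscribed into $\partial P$.
\end{thm}

It is natural to ask whether Theorem~\ref{thm:smooth} holds for all convex surfaces, with no assumption on their singular points. The answer depends on the octahedron.

\begin{thm}
\label{thm:convex}
Every $\Z_3$-symmetric octahedron with $c\ge 0$ can be inscribed into the boundary of every convex body in $\R^3$.
\end{thm}

\begin{thm}
\label{thm:counter}
There is $c_0>-1/2$ with the following property. For every $\Z_3$-symmetric octahedron $C$ with $c<c_0$ there exists a convex polytope $P\subset\R^3$, all of whose vertices but two are simple, such that $C$ cannot be inscribed into $\partial P$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:convex} is proved in Section~\ref{sec:convex}; its case $c=0$ is the subject of~\cite[Problem~11.5]{kw}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:flat}. It shows that neither smoothness in Theorem~\ref{thm:smooth} nor simplicity in Theorem~\ref{thm:simple} can be replaced by convexity.
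\end{rem}

\begin{rem}
For arbitrary convex bodies we do not decide the range $c_0\le c<0$, and we do not compute a value of $c_0$. Our geometric arguments are specific to dimension $3$.
\end{rem}

The topological obstruction that we use is that of~\cite{kar-cross}. The idea of concentrating it near the vertices and then deforming the solid angles comes from~\cite{ak}. There the contribution of a vertex is found by classifying the trihedral angles circumscribed about a regular octahedron. We need no such classification. We show instead that an octahedron inscribed into a varying solid angle cannot return to its place with its diagonals cyclically permuted.

\section{Linearization of a surface at a small scale}

Fix the octahedron $C$. Let the surface be the zero set of a continuous function $f:\R^3\to\R$ that tends to $+\infty$ at infinity. Rather than smooth the surface, we deform $f$ to an affine function that depends on the center of the octahedron.

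\begin{defn}
A \emph{linearization} of $f$ is a family of functions $f_{x,t}(y)$, continuous in $(x,t,y)\in\R^3\times[0,1]\times\R^3$, such that:

a) $f_{x,0}=f$ and $f_{x,1}(y)=F(x)+\ip{u(x)}{y-x}$, where the function $F$ and the vector field $u$ have no common zero;

b) for $x$ outside some ball, $F(x)=f(x)$ and each $f_{x,t}$ is a convex combination of $f$ and $f_{x,1}$.

Its \emph{index} is the total index of the zeros of $u$ in the bounded open set $\{F<0\}$.
\end{defn}

For $r>0$ put
\[
Z_r=\{(x,\rho,t)\in\R^3\times SO(3)\times[0,1] : f_{x,t}(x\pm r\rho e_j)=0 \text{ for } j=1,2,3\}.
\]
By b), the mean of these six values is positive for large $|x|$. Hence the sets $Z_r$ are compact, and they are uniformly bounded for $r\le1$. The group $\Z_3$ acts freely on them by $\rho\mapsto\rho g$. Call a continuous curve $(x(s),\rho(s),t(s))$, $s\in\R$, a \emph{turning loop} if
\[
x(s+1)=x(s),\qquad \rho(s+1)=\rho(s)g,\qquad t(s+1)=t(s).
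\]
We need the obstruction in the following form.

\begin{lem}
\label{lem:loop}
Suppose that $C$ cannot be inscribed into $\{f=0\}$ and that the index $N$ of a linearization is not divisible by $3$. Then, for every $r>0$, every neighborhood of $Z_r$ contains a turning loop.
\end{lem}

\begin{proof}
Let $M=\R^3\times SO(3)\times\R$. The quotient $M/\Z_3$ is an oriented $7$-manifold, homotopy equivalent to the lens space $L=SO(3)/\Z_3=S^3/\Z_6$. The monodromy of the covering $M\to M/\Z_3$ is a surjection $H_1(L;\Z)=\Z_6\to\Z_3$.

Let $\Z_3$ act on $\R^6$, with coordinates labelled by $(j,\pm)$, by permuting the indices $j$. An equivariant map $\Phi:M\to\R^6$ is a section of an oriented bundle over $M/\Z_3$. If its zero set is compact, then a nearby transversal section vanishes on a closed oriented $1$-manifold. Denote the total monodromy of this $1$-manifold by $\deg\Phi\in\Z_3$. It is invariant under equivariant homotopies with compact zero set.

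Define
\[
\Phi_j^\pm(x,\rho,s)=
\begin{cases}
f(x\pm(r+s)\rho e_j), & s\ge0,\\
f_{x,\min(-s,1)}(x\pm r\rho e_j), & s\le0.
\end{cases}
\]
There are no zeros with $s\ge 0$ or $s\le-1$, and the zero set is $Z_r$, with $t=-s$. A nearby transversal section has its zeros in any prescribed neighborhood of this set, and a component with nontrivial monodromy lifts to a turning loop. So it suffices to prove that $\deg\Phi\neq0$.

Fix a vector $b\ne0$, let $\bar e=(e_1+e_2+e_3)/3$, and put
\[
\Psi_j^\pm(x,\rho,s)=F(x)+\max(s,0)\pm\ip{u(x)}{r\rho e_j}+\ip{b}{\rho(e_j-\bar e)}.
\]
The linear homotopy from $\Phi$ to $\Psi$ has compact zero set. Indeed, for $s\le-1$ it preserves the mean $F(x)$ of the six coordinates and the differences $2\ip{u(x)}{r\rho e_j}$, which cannot all vanish. For $s\ge-1$ and large $|x|+s$ both maps have positive mean.

After one more small homotopy, $F$ and $u$ are smooth and the zeros of $u$ in $\{F<0\}$ are nondegenerate. The equation $\Psi=0$ says that $x$ is such a zero, that $s=-F(x)$, and that the three numbers $\ip{b}{\rho(e_j-\bar e)}$ vanish. These numbers sum to zero and form a section of a plane bundle $W$ over $L$. Hence the homology class of the zero set is $\pm N$ times the Poincar\'e dual of the Euler class $e(W)$.

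Now $W$ is a flat complex line bundle whose holonomy has order $3$. Since $H^1(L;\R)=H^2(L;\R)=0$, the Bockstein map $H^1(L;\R/\Z)\to H^2(L;\Z)$ is an isomorphism, and so $e(W)$ has order $3$. An element of order $3$ in $\Z_6$ has nonzero image in $\Z_3$. Therefore $\deg\Phi=\deg\Psi\ne0$.
\end{proof}

The next lemma is a coordinate form of the visibility argument of~\cite{ak}.

\begin{lem}
\label{lem:visible}
Let $w_1,w_2,w_3$ be a basis, and let the points $x\pm w_j$ lie on the boundary of a closed convex set $K$. If $z=\sum z_jw_j$ satisfies $K+\lambda z\subset\inte K$ for all $\lambda>0$, then
\begin{equation}
\label{eq:triangle}
|z_1|<|z_2|+|z_3|,\qquad |z_2|<|z_3|+|z_1|,\qquad |z_3|<|z_1|+|z_2|.
\end{equation}
In particular, all $z_j$ are nonzero, their signs are constant on any connected set of such vectors $z$, and such vectors cannot fill a straight line.
\end{lem}

\begin{proof}
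Clearly $z\ne0$. If \eqref{eq:triangle} fails, we may relabel the vertices so that $z_1\ge|z_2|+|z_3|$. Then $x+w_1-\lambda z$ belongs to the octahedron, and so to $K$, for small $\lambda>0$. It follows that $x+w_1\in\inte K$, a contradiction.
\end{proof}

If $K$ is a convex cone with apex $0$, then the lemma applies to every $z\in\inte K$, including the center $x$.

\begin{defn}
A \emph{hinge along $u$} is the maximum or the minimum of two affine functions, possibly equal, that strictly increase in the direction $u$.
\end{defn}

\begin{lem}
\label{lem:hinge}
A hinge cannot vanish at all vertices of a copy of $C$.
\end{lem}

\begin{proof}
Changing the signs of the hinge $h$ and of $u$, we may assume that $h$ is a maximum. Both affine functions are constant in some direction $e\ne0$. So all vectors of the line $-u+\R e$ satisfy the assumption of Lemma~\ref{lem:visible} for $K=\{h\le0\}$.
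\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}

Consider a vertex $v$ of $P$. Its three faces lie in distinct planes, so its three edges are linearly independent. Let $y_1,y_2,y_3$ be the signed distances to these planes, with signs chosen to make the edges the positive coordinate semiaxes. Near $v$ each face is a positive quadrant or the complement of one. Two complements would cross along a negative semiaxis, so there is at most one, and we may assume that it lies in $\{y_1=0\}$. Put
\[
m_\theta=\min\bigl(y_1,\ \epsilon\min(y_2,\ (1-\theta)y_3+\theta y_2)\bigr),\qquad
\Sigma_\theta=\{m_\theta=0\},\qquad \theta\in[0,1],
\]
where $\epsilon=-1$ if there is such a face and $\epsilon=1$ otherwise. Then $\partial P$ coincides with $\Sigma_0$ near $v$. As $\theta$ grows, one dihedral angle opens, and $m_1$ is a hinge.

The theorem reduces to the following statement about these cones.

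\begin{lem}
\label{lem:mark}
Suppose that $C$ cannot be inscribed into $\Sigma_0$. Then, in every copy of $C$ inscribed into some $\Sigma_\theta$ with $\theta<1$, one can mark a diagonal so that it depends continuously on $\theta$ and the copy.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Assume that $C$ cannot be inscribed into $\partial P$. By homothety, it cannot be inscribed into the cone $\Sigma_0$ of any vertex either.

We first choose $f$. Near an interior point of a face, take the outer signed distance to its plane. Near an interior point of an edge, take the maximum or the minimum of two such distances, according as the edge is convex or reflex. Near a vertex take $\pm m_0$, with the sign that makes it positive outside $P$. These prescriptions agree near $\partial P$. A partition of unity extends them to a function $f$ that is negative in $\inte P$, positive outside $P$, and tends to $+\infty$.

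Choose disjoint small balls $B_v$ around the vertices in which $f=\pm m_0$. Again by a partition of unity, choose a smooth vector field $u$, constant on each $B_v$, such that at every point of $\partial P$ the outer signed distances of all incident faces strictly increase along $u$. Finally, let $\kappa_v:\R^3\to[0,1]$ be continuous, equal to $1$ near $v$, and supported in $\inte B_v$.

For $t\le1/2$ put
\[
f_{x,t}=f\pm(m_{2t\kappa_v(x)}-m_0)\quad\text{if } x\in B_v,
\qquad f_{x,t}=f\quad\text{if } x\notin\textstyle\bigcup_v B_v,
\]
with the same sign as in $f=\pm m_0$. For $t\ge1/2$ pass linearly from $f_{x,1/2}(y)$ to $F(x)+\ip{u(x)}{y-x}$, where $F(x)=f_{x,1/2}(x)$. We have $F=f$ outside the balls and $u\neq0$ inside them. So this is a linearization, and its index is the total index of $u$ in $P$. Since $u$ points outwards along $\partial P$, the Poincar\'e--Hopf theorem gives the value $\chi(P)=\chi(\partial P)/2$, which is not divisible by $3$.

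We claim that every zero $x_0$ of $F$ has a neighborhood $U$ such that, for all $x\in U$, the function $f_{x,1/2}$ coincides on $U$ with a hinge along $u(x)$. This is clear if $x_0$ is a vertex or lies outside the supports of all $\kappa_v$. Otherwise $x_0\in\inte B_v\setminus\{v\}$, and we look at the formula for $m_\theta$. If $y_2\ne y_3$ at $x_0$, then the inner minimum is affine near $x_0$ for all $\theta$. If $y_2=y_3$ at $x_0$, then $y_1\ne\epsilon y_2$ there, since otherwise $F(x_0)=0$ would give $x_0=v$. In this case the outer minimum is attained at the same argument near $x_0$ for all $\theta$. The claim follows.

A convex combination of a hinge along $u$ and an affine function increasing along $u$ is again a hinge. Points of $Z_r$ with $t\ge1/2$ can accumulate, as $r\to0$, only over zeros of $F$. By the claim and Lemma~\ref{lem:hinge}, there are no such points when $r$ is small.

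Hence, for small $r$, every point of $Z_r$ has $x$ in the support of some $\kappa_v$ and represents a copy of $C$ inscribed into $\Sigma_\theta$, where $\theta=2t\kappa_v(x)<1$. The number of the diagonal marked by Lemma~\ref{lem:mark} splits $Z_r$ into three disjoint compact sets, which are cyclically permuted by $\Z_3$. A small neighborhood of $Z_r$ splits in the same way and so contains no turning loop. This contradicts Lemma~\ref{lem:loop}.
\end{proof}

The assumption of Lemma~\ref{lem:mark} is needed only to exclude one position of the octahedron.

\begin{lem}
\label{lem:translate}
Let $\epsilon=-1$ and $\theta<1$. If a copy of $C$ inscribed into $\Sigma_\theta$ has two diagonals in the plane $\{y_2=0\}$, then some translate of it is inscribed into $\Sigma_0$.
\end{lem}

\begin{proof}
The ends $q^\pm$ of the third diagonal satisfy $y_2(q^-)<0<y_2(q^+)$. Hence $y_1(q^-)=0$. The octahedron lies in $\{y_1\ge0\}$, so $y_1>0$ at its center and at $q^+$. Therefore $(1-\theta)y_3+\theta y_2$ vanishes at $q^+$, and $y_3(q^+)\le0$. Each of the other four vertices has $y_2=0$, $y_1\ge0$, and either $y_1=0$ or $y_3\ge0$. Now increase $y_3$ by $-y_3(q^+)$, keeping $y_1$ and $y_2$ fixed. All six vertices land on $\Sigma_0$.
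\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mark}]
Take $(1-\theta)y_3+\theta y_2$ as the new coordinate $y_3$. This change is continuous in $\theta$, and the surface becomes $\{\min(y_1,\epsilon\min(y_2,y_3))=0\}$. Put the origin at $v$ and write the vertices as $p\pm w_j$, where $w_j=r\rho e_j$.

Let $\epsilon=1$, so that the surface bounds the positive octant. By Lemma~\ref{lem:visible}, the coefficients in $p=\sum z_jw_j$ satisfy \eqref{eq:triangle}. If their signs are not all equal, mark the diagonal with the exceptional sign. Otherwise, replacing all $w_j$ by $-w_j$ if necessary, assume that all $z_j>0$. No face of the octant contains two of the vertices $p+w_j$. Indeed, if $y_i(p+w_1)=y_i(p+w_2)=0$, then $y_i(p-w_3)\ge0$ gives
\[
0<y_i(p)=\sum z_j\,y_i(w_j)\le(-z_1-z_2+z_3)\,y_i(p)<0.
\]
Thus each of the three faces contains exactly one of these three vertices. Mark the diagonal with $y_1(p+w_j)=0$. The three alternatives are closed and mutually exclusive, so the choice is continuous.

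Let $\epsilon=-1$. Write $p=(p_1,p_2,p_3)$ in the coordinates $y_i$; here $p_1>0$. To the diagonal with ends $p\pm(a_1,a_2,a_3)$ assign the number
\[
\lambda=a_1(a_3-a_2).
\]
We show that exactly one diagonal has the largest $\lambda$. Marking it is then a continuous choice.

Call a diagonal \emph{long} if it has an end in $\{y_1=0\}$, and \emph{short} otherwise. The other end of a long diagonal is $(2p_1,q_2,q_3)$ with $\min(q_2,q_3)=0$, and
\[
\lambda=p_1(q_3-q_2+p_2-p_3).
\]
So distinct long diagonals have distinct values of $\lambda$, and we may assume that some diagonal is short. A short diagonal has $|a_1|<p_1$, and $\min(y_2,y_3)=0$ at both its ends. In particular $p_2,p_3\ge0$. There are three cases.

Case 1: $p_2,p_3>0$. A short diagonal has ends $p\pm(a_1,-p_2,p_3)$. It is determined by $\lambda=a_1(p_2+p_3)$, and $|\lambda|<p_1(p_2+p_3)$. For a long diagonal, the end in $\{y_1=0\}$ satisfies $\min(y_2,y_3)\le0$. So either $q_2=0$ and $q_3\ge2p_3$, or $q_3=0$ and $q_2\ge2p_2$. In both cases $|\lambda|\ge p_1(p_2+p_3)$. Hence all three values are distinct.

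Case 2: $p_2>0=p_3$. Short diagonals have $a_3=0$ and $|a_2|\le p_2$, so $\lambda<p_1p_2$ for them. Some diagonal does not lie in $\{y_3=0\}$. It is long, with $q_3>0=q_2$, and has $\lambda>p_1p_2$. So the maximum is attained only on long diagonals, and therefore only once.

Case 3: $p_2=0$. The short diagonal has $a_2=0$ and $|a_3|\le p_3$, so $\lambda\ge-p_1p_3$ for it. By Lemma~\ref{lem:translate}, the other two diagonals do not lie in $\{y_2=0\}$. They are long, with $q_2>0=q_3$, and have $\lambda<-p_1p_3$.
\end{proof}

\section{The case of arbitrary convex bodies}
\label{sec:convex}

For a general convex cone we replace the marking of a diagonal by a comparison of two octahedra. A \emph{half-turn} is a rotation by $\pi$. The next lemma is the only place where $c\ge0$ is used.

\begin{lem}
\label{lem:pair}
Let $w_1,w_2,w_3$ be a basis with all $\ip{w_i}{w_j}\ge0$, and let $w_1',w_2',w_3'$ be its image under a half-turn. Let $A$ be a closed convex cone with apex $0$, and suppose that some $z\in\inte A$ has positive coordinates in both bases. Then $\partial A$ cannot contain twelve points of the form $p\pm w_j$, $p'\pm w'_j$ (coincidences being allowed).
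\end{lem}

\begin{proof}
Assume the contrary. By Lemma~\ref{lem:visible}, every vector of $\inte A$ has positive coordinates satisfying \eqref{eq:triangle} in both bases. This applies to $p$ and $p'$, and shows that $A$ contains no line.

The vectors $w_j+w_j'$ lie on the axis of the half-turn and have positive inner product with $z$. So
\[
w_j+w_j'=\alpha_ja,\qquad \alpha_j>0,\qquad \ip{a}{z}>0.
\]
Put $\tau=p'-p$. Call $q'=p'\mp w_j'$ the \emph{partner} of the vertex $q=p\pm w_j$. Then
\begin{equation}
\label{eq:partner}
q'-q=\tau\mp\alpha_ja.
\end{equation}

The boundary rays of $A$ form a circle. Projecting along $p$, which is a positive combination of the $w_j$, we see that the vertices of the first octahedron lie on six distinct rays in the cyclic order
\[
p+w_1,\quad p-w_3,\quad p+w_2,\quad p-w_1,\quad p+w_3,\quad p-w_2.
\]
The direction of this order depends only on the orientation of the basis. The same holds for the second octahedron, so passing to partners preserves the cyclic order.

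Case I: $\tau=\lambda a$ for some $\lambda\in\R$. Interchanging the octahedra, assume that $\lambda\ge0$. By \eqref{eq:partner}, $p'+w_j'-\eta a\in A$ for all $j$ and small $\eta>0$. By \eqref{eq:triangle}, $z$ has positive coordinates in the basis
\[
d_1=w_2'+w_3',\qquad d_2=w_3'+w_1',\qquad d_3=w_1'+w_2'.
\]
Let $\mu$ be the largest ratio of a coordinate of $a$ to the corresponding coordinate of $z$ in this basis; say it is attained at the first one. Then $a=\mu z-d$, where $d$ is a nonnegative combination of $d_2$ and $d_3$. Taking the inner product with $z$ gives $\mu>0$. Hence
\[
p'+w_1'+\eta d=(p'+w_1'-\eta a)+\eta\mu z\in\inte A,
\]
while $p'+w_1'-\eta d$ belongs to the second octahedron. So $p'+w_1'\in\inte A$, a contradiction.

From now on $\tau$ and $a$ span a plane $\Pi$, the kernel of a linear function $\psi$. Color the lines in $\Pi$ spanned by $\tau-\alpha a$ red, and those spanned by $\tau+\alpha a$ blue, where $\alpha>0$. The colors are two disjoint arcs of the projective line of $\Pi$. Give each vertex $q$ of the first octahedron the color of $q'-q$. By \eqref{eq:partner}, the colors alternate in the cyclic order.

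We have $\psi(q')=\psi(q)$. If this value is nonzero, then $q/|\psi(q)|$ and $q'/|\psi(q)|$ are the ends of a chord, parallel to $q'-q$, of one of the plane convex sets $S_\pm=A\cap\{\psi=\pm1\}$. We use an elementary fact: when the ends of a chord of a plane convex set move counterclockwise along the boundary without meeting, the chord turns weakly counterclockwise. To see this, move one end at a time.

Case II: $\psi$ is nonzero and has the same sign, say positive, at all six vertices. Intersect $S_+$ with a large disk and parametrize the boundary by $\R/2\pi\Z$. The ends of the six chords lift to increasing sequences $\theta_k$ and $\theta_k'$, with $\theta_{k+6}=\theta_k+2\pi$ and $\theta'_{k+6}=\theta'_k+2\pi$. Any two of the differences $\theta_k'-\theta_k$ differ by less than $2\pi$, so we may choose the lifts with $0<|\theta_k'-\theta_k|<2\pi$ for all $k$. Interpolate linearly the increasing sequences $\min(\theta_k,\theta_k')$ and $\max(\theta_k,\theta_k')$. This moves a chord through the six positions, and the chord makes one full monotone turn. Its direction runs twice around the projective line, so the colors of the vertices change at most four times around the cycle. But they change six times.

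In the remaining cases $A\cap\Pi$ contains a vector $z_0\ne0$. If $S_+$ is nonempty, then its boundary is the graph of a convex function with $z_0$ as the vertical direction, possibly completed by vertical rays. The vertices with $\psi>0$ form a proper interval of the cyclic order, so they and their partners come in the same linear order along $\partial S_+$. Hence their chords turn monotonically, within the half-turn between $-z_0$ and $z_0$.

At least one color, say red, does not contain the line $\R z_0$, and it occupies a single interval of this half-turn. Between two red vertices there would be a blue one. So at most one vertex with $\psi>0$ is red. The same holds for $\psi<0$. In particular, each open side of $\Pi$ contains at most three vertices.

Case III: $\Pi$ supports $A$, say $\psi\ge0$ on $A$. Then $\psi(p)>0$, and at least three vertices lie in $\Pi$. So $\Pi$ contains exactly one end of each diagonal. The other three vertices are consecutive and have $\psi=2\psi(p)$, and the same holds for their partners. Interchanging the octahedra and relabeling if necessary, we may take them to be $p-w_2$, $p+w_1$, $p-w_3$. Writing $p=\sum z_jw_j$, we get $\psi(p)=(z_1-z_2-z_3)\psi(p)<0$ by \eqref{eq:triangle}, a contradiction.

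Case IV: $\Pi$ meets $\inte A$. Take $z_0\in\Pi\cap\inte A$. The plane $\Pi$ contains two boundary rays of $A$, and so at most two vertices. Hence there are vertices on both open sides of $\Pi$. The cyclic order then forces a vertex $q\in\Pi$ and its partner to lie on the same ray. Thus $q'-q$ is parallel to this ray, which is the asymptotic direction of the corresponding ends of $\partial S_+$ and $\partial S_-$. Therefore the monotonicity of directions extends to the vertices in $\Pi$. Each of the closed half-spaces $\{\psi\ge0\}$ and $\{\psi\le0\}$ then contains at most one red vertex. But there are three red vertices.
\end{proof}

A turning loop always contains two frames that differ by a half-turn, and they can be found at the same value of $t$.

\begin{lem}
\label{lem:half-turn}
On every turning loop there are $s,s'$ such that $t(s)=t(s')$ and $\rho(s')\rho(s)^{-1}$ is a half-turn.
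\end{lem}

\begin{proof}
Lift $\rho(s)$ to a curve $\tilde\rho(s)$ of unit quaternions. Then $\tilde\rho(s+2)=\tilde\rho(s)\tilde g^2$, where $\tilde g$ is a lift of $g$, and the real part of $\tilde g^2$ is $-1/2$. Let $t$ attain its minimum at $s_0$ and its maximum at $s_1>s_0$. On the rectangle $(s,\sigma)\in[s_0,s_1]\times[0,2]$ consider the functions
\[
t(s+\sigma)-t(s)\qquad\text{and}\qquad \ip{\tilde\rho(s+\sigma)}{\tilde\rho(s)}.
\]
The first is nonnegative for $s=s_0$ and nonpositive for $s=s_1$. The second equals $1$ for $\sigma=0$ and $-1/2$ for $\sigma=2$. By the Poincar\'e--Miranda theorem (see~\cite{kulpa}), two continuous functions with such signs on opposite sides of a rectangle have a common zero. Orthogonal unit quaternions represent rotations that differ by a half-turn.
\end{proof}

Now let $K$ be a convex body with $0\in\inte K$, and let $f+1$ be its Minkowski functional. The family
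\[
f_{x,t}(y)=(1-t)f(y)+t\bigl(f(x)+\ip{x}{y-x}\bigr)
\]
is a linearization of index $1$. On $Z_r$ we have $f(x)=O(r)$ as $r\to0$. For $v\in\partial K$ denote by $f_v'(y)$ the derivative of $f$ at $v$ in the direction $y$. This function is convex and positively homogeneous, and $f_v'(y+\lambda v)=f_v'(y)+\lambda$ for all $\lambda\in\R$.

\begin{lem}
\label{lem:bounded}
If $r_n\to0$, $(x_n,\rho_n,t_n)\in Z_{r_n}$, and $x_n\to v$, then the sequence $(x_n-v)/r_n$ is bounded.
\end{lem}

\begin{proof}
Otherwise, passing to a subsequence, we may assume that $|x_n-v|/r_n\to\infty$, $(x_n-v)/|x_n-v|\to e$, $\rho_n\to\rho$, and $t_n\to t$. We may also assume that the uniformly Lipschitz convex functions $y\mapsto f(x_n+r_ny)/r_n$ converge to a convex function $\phi$. Since $f(x_n)=O(r_n)$, we have $f_v'(e)=0$. In particular, $e$ is not parallel to $v$.

Let $\xi_n$ be a subgradient of $f$ at a point $y_n=x_n+O(r_n)$. Then
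\[
f(y_n)-f(v)\le\ip{\xi_n}{y_n-v}\le f(2y_n-v)-f(y_n).
\]
Dividing by $|y_n-v|$, we obtain $\ip{\xi_n}{e}\to f_v'(e)=0$; this is the semismoothness of convex functions~\cite{mifflin}. Also $\ip{\xi_n}{y_n}=f(y_n)+1$ by homogeneity, so $\ip{\xi_n}{v}\to1$. It follows that $\phi(y+\mu e+\lambda v)=\phi(y)+\lambda$ for all $y,\mu,\lambda$.

The convex function $h(y)=(1-t)\phi(y)+t(\phi(0)+\ip{v}{y})$ vanishes at the points $\pm\rho e_j$. Its increment $h(y+z)-h(y)$, for $z$ in the span of $e$ and $v$, is a nonzero linear function of $z$ alone. So the vectors satisfying the assumption of Lemma~\ref{lem:visible} for $\{h\le0\}$ fill an open half-plane. A half-plane contains a line, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Assume that $C$ cannot be inscribed into $\partial K$. Take $r_n\to0$. By Lemma~\ref{lem:loop}, there are turning loops $\Gamma_n$ in the $r_n^2$-neighborhoods of $Z_{r_n}$. We may assume that the centers $x$ of their initial points tend to some $v\in\partial K$.

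The ratio $|x-v|/r_n$ is bounded on $\Gamma_n$, uniformly in $n$. Indeed, it is bounded at the initial points by Lemma~\ref{lem:bounded}. If it were unbounded on the loops, then by connectedness we could find points on them at which it tends to infinity while still $x\to v$, against the same lemma.

So any sequence of points $(x_n,\rho_n,t_n)\in\Gamma_n$ has a subsequence along which $((x_n-v)/r_n,\rho_n,t_n)$ tends to some $(p,\rho,t)$. Dividing the equations of $Z_{r_n}$ by $r_n$ and passing to the limit, we find that the function
\[
h_t(y)=(1-t)f_v'(y)+t\ip{v}{y}
\]
takes the same value at the six points $p\pm\rho e_j$. This function increases at a constant positive rate along $v$. Hence a translate of the octahedron with vertices $\pm\rho e_j$ is inscribed into the boundary of the convex cone $A_t=\{h_t\le0\}$, and $-v\in\inte A_t$.

By Lemma~\ref{lem:visible}, the coordinates of $v$ are nonzero in every such limit basis $(\rho e_j)$. For large $n$ they are therefore nonzero along the whole of $\Gamma_n$, and their signs are constant there. Replacing $\rho$ by $\rho g$ permutes them cyclically, so all three signs coincide.

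Apply Lemma~\ref{lem:half-turn} to each $\Gamma_n$ and pass to the limit. We obtain two octahedra inscribed into the same $\partial A_t$ whose bases differ by a half-turn. All six coordinates of $-v$ in the two bases have the same sign. Negating both bases if necessary, we get a contradiction with Lemma~\ref{lem:pair}.
\end{proof}

\section{The case of flat octahedra}
\label{sec:flat}

The polytope of Theorem~\ref{thm:counter} will be a long bipyramid, slightly truncated. We therefore begin with a planar problem. Identify $\R^3$ with $\mathbb C\times\R$ and put $\gamma=-c/(1+2c)$, so that $\gamma\to+\infty$ as $c\to-1/2$. The inverse of the Gram matrix of $e_1,e_2,e_3$ is proportional to $I+\gamma J$, where $J$ is the matrix of ones. Hence the projections $\omega_j\in\mathbb C$ of the vectors $r\rho e_j$ satisfy
\begin{equation}
\label{eq:shadow}
\omega_1^2+\omega_2^2+\omega_3^2+\gamma(\omega_1+\omega_2+\omega_3)^2=0.
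\end{equation}

\begin{defn}
A \emph{shadow} is a collection of points $p\pm\omega_j\in\mathbb C$, where $(\omega_1,\omega_2,\omega_3)$ is a nonzero solution of \eqref{eq:shadow}.
\end{defn}

For $\gamma>0$ the vectors $\omega_j$ of a shadow span the plane over $\R$. The main step is the following.

\begin{lem}
\label{lem:no-shadow}
For every sufficiently large $\gamma$ there is a convex body $D\subset\mathbb C$ whose boundary contains no shadow.
\end{lem}

When passing to limits we need to know that inscribed shadows are not small.

\begin{lem}
\label{lem:size}
Let $\omega_1,\omega_2$ be linearly independent, and let $p\pm\omega_1$, $p\pm\omega_2$ lie on the boundary of a closed plane convex set $D$. Then $D$ contains no disk of radius greater than $\max|\omega_j|$.
\end{lem}

\begin{proof}
Let $Q$ be the parallelogram with these vertices. If there is such a disk, then $Q+z\subset\inte D$ for some $z$. The tangent cones of $Q$ at its vertices cover all directions, so $q-\eta z\in Q$ for some vertex $q$ and some $\eta>0$. As $q+z\in\inte D$, we get $q\in\inte D$, a contradiction.
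\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no-shadow}]
We describe the shadows inscribed into a suitable ellipse, and then destroy all of them by one perturbation. Choose $\beta\in(0,1)$ with
\[
\frac{2\beta}{1+\beta^2}=\frac{10}{3(1+\gamma)},
\]
and introduce a new coordinate $z$ by the real linear substitution $\omega=z-\beta\bar z$. The ellipse is $\{|z|=1\}$.

A shadow inscribed into it has center $0$, so it consists of points $\pm z_j$ with $|z_j|=1$. Put $s=z_1+z_2+z_3$ and $q=z_1z_2z_3=e^{i\theta}$. Then the $z_j$ are the roots of
\begin{equation}
\label{eq:cubic}
z^3=sz^2-q\bar s z+q.
\end{equation}
Let $Q=\sum z_j^2+\gamma s^2=(1+\gamma)s^2-2q\bar s$. Equation \eqref{eq:shadow} reads $Q+\beta^2\bar Q=2\beta(3+\gamma|s|^2)$. It forces $Q$ to be real, and in terms of $\sigma=(1+\gamma)s$ it becomes
\[
\sigma^2-2q\bar\sigma=10+\frac{10\gamma}{3(1+\gamma)^2}|\sigma|^2 .
\]
So $\sigma$ stays bounded as $\gamma\to\infty$, and every limit point $(\sigma,q)$ satisfies $\sigma^2-2q\bar\sigma=10$. Write $\sigma=x+iy$ at such a point. Then $|\sigma|\le1+\sqrt{11}$, and the imaginary and real parts of the equation give
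\[
y(x+\cos\theta)=x\sin\theta,\qquad (x-\cos\theta)^2=10+(y+\sin\theta)^2+\cos2\theta\ge9 .
\]
Consequently
\begin{equation}
\label{eq:limit}
4\le x^2<19,\qquad \sin\theta-y=\frac{\sin2\theta}{2(x+\cos\theta)} .
\end{equation}

Since $s=O(1/\gamma)$, the triangle $z_1z_2z_3$ is nearly equilateral for large $\gamma$. Let $b_1,b_2,b_3$ be the barycentric coordinates of $0$ in it, and put $M_k=\sum b_jz_j^k$. Then $M_{-1}=M_1=0$ and $M_0=1$, and \eqref{eq:cubic} gives $M_{k+3}=sM_{k+2}-q\bar sM_{k+1}+qM_k$. By induction, up to terms $O(|s|^2)$ we have
\[
M_{3k-1}=-kq^k\bar s,\qquad M_{3k}=q^k,\qquad M_{3k+1}=kq^ks .
\]
Consider the odd polynomial
\[
h(z)=\re\left(z^3-z^9+(1+\gamma)\Bigl(\frac{z^5+z^7}{2}+\frac{z^{13}-z^{11}}{800}\Bigr)\right).
\]
The formulas for $M_k$ give $\sum b_jh(z_j)=G+O(1/\gamma)$, where, with $\sigma=x+iy$,
\[
G=\cos\theta-\cos3\theta-2y\sin2\theta+\frac{x\cos4\theta}{100}
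=2(\sin\theta-y)\sin2\theta+\frac{x\cos4\theta}{100}.
\]
At every limit point, \eqref{eq:limit} yields
\[
xG=\frac{x^2}{100}+\left(\frac{x}{x+\cos\theta}-\frac{x^2}{50}\right)\sin^22\theta
\ \ge\ \frac1{25}+\left(\frac23-\frac{19}{50}\right)\sin^22\theta>0 .
\]
Therefore, if $\gamma$ is large enough,
\begin{equation}
\label{eq:nonzero}
\sum b_jh(z_j)\neq0\quad\text{for every shadow inscribed into the ellipse.}
\end{equation}

Fix such a $\gamma$. For small $\eta>0$ the set
\[
D_\eta=\{z: |z|\le2,\ |z|^2+\eta h(z)\le1\}
\]
is a convex body, and it tends to $\{|z|\le1\}$ as $\eta\to0$. Suppose that $\partial D_\eta$ contains a shadow $p\pm z_j$ for a sequence of values $\eta\to0$. By Lemma~\ref{lem:size}, these shadows do not shrink to a point. So a subsequence converges to a shadow inscribed into the ellipse, and $p\to0$ along it. Subtracting the equations of opposite vertices, we get
\[
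4\re(\bar pz_j)+\eta\bigl(h(p+z_j)-h(p-z_j)\bigr)=0 .
\]
Multiply these equations by the barycentric coordinates of $0$ in the triangle $z_1z_2z_3$ and add them. The first terms cancel. Dividing by $\eta$ and passing to the limit, we obtain $2\sum b_jh(z_j)=0$, which contradicts \eqref{eq:nonzero}. So we may take $D=D_\eta$ with small $\eta$.
\end{proof}

It remains to build the polytope.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $D$ from Lemma~\ref{lem:no-shadow}, with $0\in\inte D$, and take convex polygons $D_n\to D$. Form the bipyramid over $D_n\times\{0\}$ with apices $(0,\pm n)$. Cut off each vertex of $D_n$ by a vertical plane passing very close to it, so that the truncated polygon still contains $(1-1/n)D_n$. In the resulting polytope $P_n$ all vertices except the apices are simple. Its horizontal section at height $\zeta$ lies between $(1-1/n)\kappa D_n$ and $\kappa D_n$, where $\kappa=1-|\zeta|/n$.

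Suppose that $C$ can be inscribed into every $\partial P_n$. Translate and rescale $P_n$ so that the inscribed copy has center $0$ and $r=1$. The section of the new polytope by $\mathbb C\times\{0\}$ lies between $p_n+(1-1/n)\lambda_nD_n$ and $p_n+\lambda_nD_n$, for some $\lambda_n>0$ and $p_n=O(\lambda_n)$. All the new polytopes contain a fixed ball around $0$, so $\lambda_n$ is bounded away from zero. The two apices project to $p_n$ and lie at vertical distance at least $n\lambda_n$ above and below the section.

Pass to a subsequence along which the octahedra converge and the polytopes converge on bounded sets. The limit is a closed convex set containing the vertical axis. Hence it is the cylinder over the limit $D_\infty$ of the sections. The limit octahedron is inscribed into its boundary, so $\partial D_\infty$ contains a shadow.

If $\lambda_n$ were unbounded, then $D_\infty$ would contain arbitrarily large disks, because the sections contain $0$ and a disk of radius proportional to $\lambda_n$ at distance $O(\lambda_n)$. Lemma~\ref{lem:size} excludes this. Thus $D_\infty$ is a translate of a positive multiple of $D$, and $\partial D$ contains a shadow, contrary to the choice of $D$. So some $P_n$ has the required property.
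\end{proof}

\end{document}
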